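\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bt}{{\bf t}}\newcommand{\bn}{{\bf n}}\newcommand{\bb}{{\bf b}}
\newcommand{\bS}{{\bf S}}\newcommand{\bN}{{\bf N}}\newcommand{\bz}{{\bf z}}
\newcommand{\bl}{{\bf l}}\newcommand{\bmm}{{\bf m}}\newcommand{\bff}{{\bf f}}
\newcommand{\ba}{{\bf a}}\newcommand{\bY}{{\bf Y}}
\newcommand{\LL}{\mathcal L}\newcommand{\F}{\mathrm F}\newcommand{\pd}{\partial}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
{\large\bf A complete list of Lamb-type connections between moving curves and the nonlinear Schr\"odinger equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

Murugesh and Balakrishnan associated three classes of moving curves with the nonlinear Schr\"odinger equation. We find all associations of this kind, with no bound on the number of derivatives of the curvature and torsion that may enter. Up to invertible local transformations they form exactly {\it four} explicit families, with $0$, $2$, $2$ and $4$ essential real parameters. The three known classes account for two points of this list.

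\section{Introduction}

Hasimoto \cite{hasi} found that a vortex filament with curvature $K$ and torsion $\tau$ gives a solution $\psi=K\exp[i\int\tau\,ds]$ of the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\psi_u+\psi_{ss}+\tfrac12|\psi|^2\psi=0 ,
\end{equation}
where $s$ is arc length and $u$ is time. Lamb \cite{lamb} developed this into a general scheme. Murugesh and Balakrishnan \cite{mb} showed that the scheme can be built on the binormal or the normal as well as on the tangent, which gives their formulations (II) and (III) beside Lamb's (I). In all three, a unit vector $\bS$ fixed by the local geometry of the curve obeys the Landau--Lifshitz (LL) equation \cite{mb,mb2,laks}
\begin{equation}\label{ll}
\bS_u=\bS\times\bS_{ss}.
\end{equation}
This raises the question of how many such formulations there are. We answer it here, allowing both $\bS$ and the motion to depend on arbitrarily many derivatives of $K$ and $\tau$.

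The problem is that of listing the rotation-invariant Miura transformations onto (\ref{ll}). For scalar equations, Miura transformations are described by homogeneous spaces of Lie algebras \cite{ds,igo1}. For systems, the method of \cite{igo1} gives only sufficient conditions. The classifications of integrable second-order systems and of deformed spin chains \cite{msy} fix the form of the equation in advance, whereas formulation (II) is already of fourth order in the tangent. We know of no earlier complete list for unrestricted order.

Several of our tools are borrowed. Taking a Lax eigenfunction as a new unknown is a standard source of modified equations \cite{ds,igo1,tsu}, and we claim no novelty for the second-order equations that it produces. Section 4 combines Hilbert's differentiation with respect to the highest derivative \cite{hil} with Igonin's idea that higher derivatives enter a covering through central extensions \cite{igo2}. Section 5 begins with a calculation of Wahlquist--Estabrook type \cite{ew}. The new result is the classification stated in Sec.~3 and proved in Secs.~4--6.

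\section{Moving space curves and formulations}

The Frenet triad of a moving curve obeys
\begin{equation}\label{fs}
\begin{aligned}
\bt_s&=K\bn, & \bn_s&=-K\bt+\tau\bb, & \bb_s&=-\tau\bn,\\
\bt_u&=g\bn+h\bb, & \bn_u&=-g\bt+\tau_0\bb, & \bb_u&=-h\bt-\tau_0\bn,
\end{aligned}
\end{equation}
with $K\tau_0=h_s+\tau g$. Let $\LL$ be the algebra of {\it local functions}, that is, functions of $\bt$ and finitely many of its $s$-derivatives. All functions are real analytic. We work near a generic point and shrink the neighbourhood when necessary. Total derivatives are written $D$ (for $s$) and $D_u$, or as subscripts.

A {\it formulation} consists of velocities $g,h$ and a unit vector $\bS=S_1\bt+S_2\bn+S_3\bb$, where $g,h,S_1,S_2,S_3$ are functions of $K,\tau$ and finitely many of their $s$-derivatives. We require that (\ref{fs}) imply (\ref{ll}). We also require that $\bS,\bS_s,\bS_{ss},\dots$ satisfy no relations except those following from $|\bS|=1$, so that the general solution of (\ref{ll}) is reached.

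Lamb's complex vector $\bN$, whose real and imaginary parts complete $\bS$ to a right-handed orthonormal triad, is then defined by
\begin{equation}\label{N}
\bN_s=-\psi\bS,\qquad \bN_u=\tfrac i2|\psi|^2\bN-i\psi_s\bS,\qquad \psi=\bN\cdot\bS_s .
\end{equation}
The function $\psi$ satisfies (\ref{nls}).

Two formulations are {\it equivalent} if a local change $\bt\mapsto\tilde\bt$, which commutes with rotations and has a local inverse, carries the motion and the vector $\bS$ of one to those of the other.

Let $\bS$ have order $M$ in $\bt$. The differentials of $\bt,\dots,D^j\bt$ span $2j+2$ dimensions. These include $2(j-M)+2$ independent differentials of $\bS,\dots,D^{j-M}\bS$, so at most $2M$ dimensions remain, whatever $j$ is. Hence there are functions $w=(w^1,\dots,w^d)$ which, together with $\bS$ and its derivatives, are coordinates for $\LL$. The number $d$ counts the constants of integration needed to recover $\bt$ from $\bS$. It is the same for equivalent formulations.

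We shall often use two simple principles.

\head{(P1)} If the $s$-derivatives of finitely many local functions can be expressed through those functions, then the functions are constant. Indeed, $D$ raises the order of every nonconstant function.

\head{(P2)} There cannot be a single function $f$ and a finite set of functions $x$ such that $\bS$ and $Dx$ are functions of $x,f,Df,\dots$. Otherwise the $2j+2$ independent components of $\bS,\dots,D^j\bS$ would depend on only $j+{\rm const}$ quantities.

\medskip
For an orthonormal pair $\bz,\bff$ and a derivation $\xi$, we call $(\bz\times\bff)\cdot\xi\bff$ the {\it twist} of $\bff$ about $\bz$ along $\xi$. Differentiation shows that the twists $c$ along $D$ and $\varpi$ along $D_u$ have the compatibility condition
\begin{equation}\label{twist}
\varpi_s-c_u=-\bz\cdot(\bz_s\times\bz_u).
\end{equation}

\section{Four families of formulations}

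\head{Family $\F_0$:} This is Lamb's formulation $\bS=\bt$, with $d=0$.

\head{Family $\F_1(c,\Omega)$:} Put $\bz=\bS$. Let $\bt$ be a unit vector perpendicular to $\bz$ with constant twist $c$:
\begin{equation}\label{tz}
\bt_s=-(\bt\cdot\bz_s)\bz+c\,\bz\times\bt,\qquad
\bt_u=-(\bt\cdot\bz_u)\bz+\varpi\,\bz\times\bt .
\end{equation}
By (\ref{twist}) and (\ref{ll}), these equations are compatible exactly when $\varpi=\Omega-\frac12|\bz_s|^2$ with $\Omega$ constant. Choose the sign of $\bt$ so that $\bt\cdot\bz_s<0$. The first equation is then equivalent to
\begin{equation}\label{zc}
\bz=\big(\sqrt{K^2-c^2}\;\bn+c\,\bb\big)/K .
\end{equation}
Thus the derivatives of $\bt$ determine, and are determined by, $\bt$ together with $\bS$ and its derivatives. The second equation of (\ref{tz}) is therefore a formulation, with $d=1$.

\head{Family $\F_2(\lambda)$:} Fix a complex number $\lambda=\lambda_1+i\lambda_2\ne0$. For a unit vector $\bz$ write $\pi\ba=\ba-(\ba\cdot\bz)\bz$, $J\ba=\bz\times\ba$ and $\Lambda=\lambda_1\pi+\lambda_2J$. Consider
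\begin{equation}\label{lax}
\bz_s=\Lambda\bS,\qquad \bz_u=\Lambda(\bS\times\bS_s)-\Lambda^2J\bS .
\end{equation}
The algebra $so(3,\mathbb C)$ acts on the Riemann sphere by $\bz\mapsto\ba\times\bz$, with $i$ acting as $J$. Equations (\ref{lax}) are the action of Takhtajan's pair \cite{takh}
\[
{\bf U}=\zeta\bS,\qquad {\bf V}=\zeta\,\bS\times\bS_s-\zeta^2\bS,\qquad \zeta=i\lambda .
\]
They are compatible because (\ref{ll}) gives ${\bf U}_u-{\bf V}_s+{\bf U}\times{\bf V}=0$. Where $\bz\cdot\bS>0$, the first equation can be solved for $\bS$:
\begin{equation}\label{Sz}
\bS=\kappa\bz+\frac{\lambda_1\bz_s-\lambda_2\,\bz\times\bz_s}{|\lambda|^2},\qquad
\kappa=\sqrt{1-|\bz_s|^2/|\lambda|^2}.
\end{equation}
The second becomes
\begin{equation}\label{zu}
\bz_u=\bz\times(\kappa\bz_{ss}-\kappa_s\bz_s)+\lambda_2(1-\kappa^2)\bz_s .
\end{equation}
Taking $\bt=\bz$ gives a formulation with $d=2$.

\head{Family $\F_3(\lambda,c,\Omega)$:} Equation (\ref{zu}) implies $\bz\cdot(\bz_s\times\bz_u)=-|\lambda|^2\kappa_s$. Hence (\ref{tz}) can also be imposed on this $\bz$, with $\varpi=\Omega+|\lambda|^2\kappa$. Now $\bz$ is given by (\ref{zc}), $\bS$ is given by (\ref{Sz}), and $d=3$.

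\head{Theorem.} {\it Every formulation, of any order, is locally equivalent to one of
\[
\F_0,\qquad \F_1(c,\Omega),\qquad \F_2(\lambda),\qquad \F_3(\lambda,c,\Omega),
\]
where $c,\Omega\in\mathbb R$ and $\lambda\in\mathbb C\setminus\{0\}$. No two members of this list are equivalent. In particular, $d\le3$.}

\medskip
In formulation (II) the tangent is $\pm\bS\times\bS_s/|\bS_s|$. So (I) and (II), although their curves differ, are both equivalent to $\F_0$. Formulation (III), with $\bS=\bn$ as in \cite{mb2}, is $\F_1(0,0)$.

The proof has three parts. In Sec.~4 we remove constants of integration one at a time until a system of low order, the base, remains. In Sec.~5 we show that every base is on the list. In Sec.~6 we show that nothing can in fact have been removed.

\section{Reduction to a base}

An {\it extension} of the LL equation is a compatible system that expresses $Dw$ and $D_uw$, for finitely many variables $w$, through $w$, $\bS$ and derivatives of $\bS$. A {\it factor} is an extension whose functions form a rotation-invariant subalgebra of $\LL$. Thus $\LL$ itself is a factor.

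Adjoin the phase of $\bN$ to an extension. We then have coordinates $w$, $E=(\bS,\bN)$, $\psi_j=D^j\psi$ and $\psi_j^*$. Let $Z$ be the generator of phase changes. It satisfies $Z\bN=i\bN$ and annihilates the original extension.

For a vector field $\xi$ put $\nabla\xi=[\xi,D]$ and $\nabla_u\xi=[\xi,D_u]$. These two operations commute. For large $j$, the fields $e_j=\pd/\pd\psi_j$ satisfy $\nabla e_j=e_{j-1}$. We use this rule to define $e_j$ for all integers $j$. Then $e_j\psi_k=\delta_{jk}$ and $e_j\psi_k^*=0$, and $e_jE=0$ for $j\ge0$. The $e_j$ do not depend on the choice of $w$, and $[Z,e_j]=-ie_j$. In a factor they commute with rotations.

For large $j$, Eq.~(\ref{nls}) gives
\begin{equation}\label{ue}
\nabla_ue_j=ie_{j-2}+i\sum_{l\ge0}\binom{j+l}{l}
\Big[D^l(|\psi|^2)\,e_{j+l}-\tfrac12D^l(\psi^{*2})\,e^*_{j+l}\Big].
\end{equation}
Applying $\nabla$ and Pascal's rule extends this to all $j$.

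Define the brackets $\sigma_{jk}=[e_j,e_k^*]$ and $\sigma'_{jk}=[e_j,e_k]$, and call $j+k$ their {\it degree}. They annihilate all $\psi_l,\psi_l^*$. Suppose that $Dw$ and $DE$ involve only $\psi_l,\psi_l^*$ with $l\le j_0$. Then $e_j=\pd/\pd\psi_j$ for $j\ge j_0$, while for $j<j_0$ the coefficients of $e_j$ involve only $l<2j_0-j$. So all brackets of degree at least $2j_0$ vanish. Let $\nu$ be the highest degree of a nonzero bracket. Since $\sigma_{-1,-1}\bN=\bN/2$, we have $\nu\ge-2$.

The Jacobi identity gives
\begin{equation}\label{js}
\nabla\sigma_{jk}=\sigma_{j-1,k}+\sigma_{j,k-1},
\end{equation}
and the same for $\sigma'$. For $j+k\ge0$ it also gives, by (\ref{ue}),
\begin{equation}\label{ju}
\begin{aligned}
\nabla_u\sigma_{jk}&=i(\sigma_{j-2,k}-\sigma_{j,k-2})+\cdots,\\
\nabla_u\sigma'_{jk}&=i(\sigma'_{j-2,k}+\sigma'_{j,k-2})+\cdots .
\end{aligned}
\end{equation}
The dots are combinations of brackets of degree at least $j+k$. In the first line, those of degree exactly $j+k$ involve only $\sigma'$ and its conjugate. Differentiating the coefficients in (\ref{ue}) also produces multiples of $e_l,e_l^*$ with $l\ge j+k\ge0$. These must cancel, because all other terms annihilate $\psi_l$ and $\psi_l^*$.

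\head{Lemma 1.} {\it In an extension with $\nu\ge-1$, the $\sigma'$ vanish in degrees $\nu$ and $\nu-1$. In degree $\nu$ we have $\sigma_{j-1,k+1}=-\sigma_{jk}$ and $\nabla\sigma_{jk}=0$.}

\head{Proof.} Equation (\ref{js}) in degree $\nu+1$ shows that $\sigma$ and $\sigma'$ alternate in sign in degree $\nu$. The second line of (\ref{ju}) in degree $\nu+2$ then gives $\sigma'=0$ in degree $\nu$. The same two steps, one degree lower, give $\sigma'=0$ in degree $\nu-1$. For $j+k=\nu+1$, the first line of (\ref{ju}) reads $\sigma_{j-2,k}=\sigma_{j,k-2}$. By (\ref{js}), $\nabla\sigma_{j-1,k}=\nabla\sigma_{j,k-1}$. These two fields are also opposite, so both vanish. $\square$

\medskip
We now use the fact that the curve is arbitrary. Choose coordinates $y,\tilde y$ on the sphere of tangents so that $\bS$ depends on $\eta=y^{(M)}$. Put $\pd_j=\pd/\pd y^{(M+j)}$, with $\pd_j=0$ if $M+j<0$. These fields commute, and $\nabla\pd_j=\pd_{j-1}$. Define a unit vector $\bl$ and further quantities by
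\begin{equation}\label{frame}
\begin{gathered}
\pd_0\bS=\varrho\,\bl\quad(\varrho>0),\qquad \bmm=\bS\times\bl,\qquad \bmm\cdot\pd_{-1}\bS=\varrho\beta,\\
\bS_s=p\bl+q\bmm,\qquad \bl_s=-p\bS+\omega\bmm,\qquad \bmm_s=-q\bS-\omega\bl .
\end{gathered}
\end{equation}
For $j\ge1$, $\pd_j$ annihilates $\bS,\bl,\bmm,\varrho$ and $\beta$.

Write $v=\bN\cdot\pd_0\bS=\varrho e^{i\phi}$, so that $D\phi=\omega$. Extend $\pd_j$ to $\bN$ by $\pd_jN=0$ for every component $N$ of $\bN$ and $j\ge1$, and by $\pd_0\bN=-v\bS$. The $\pd_j$ with $j\ge0$ still commute, and $\nabla\pd_{j+1}=\pd_j$. We find $\pd_1\psi=v$ and $\pd_0\psi=Dv+\bN\cdot\pd_{-1}\bS$. Hence, on any factor and for $j\ge0$,
\begin{equation}\label{exp}
\pd_j=ve_{j-1}+v_je_j+\cdots+{\rm c.c.},\qquad v_j=\bN\cdot\pd_{-1}\bS+(j+1)Dv,
\end{equation}
where the dots contain $e_l$ with $l>j$. For large $j$ this is the chain rule, and $\nabla$ gives the remaining cases. Note that
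\begin{equation}\label{im}
{\rm Im}\,(v_j/v)=\beta+(j+1)\omega .
\end{equation}

\head{Lemma 2.} {\it Suppose that a factor has $\nu\ge-1$. Then $\nu=2r$ is even, and
\begin{equation}\label{iso}
\beta+(r+\tfrac32)\,\omega=C
\end{equation}
is constant. The nonzero real field $\Gamma=i\sigma_{rr}$ commutes with $D$, $D_u$, $Z$ and rotations. The vector $\bl$ rotates with the curve, and $\pd_0\bmm=0$.}

\head{Proof.} Insert (\ref{exp}) in $[\pd_{k+1},\pd_k]=0$, where $k\ge0$. Since $\pd_1v=0$, the terms with differentiated coefficients contain only $e_l,e_l^*$ with $l\ge0$, and they cancel as before. If $\nu=2k-1$, Lemma 1 leaves $2|v|^2\sigma_{k,k-1}=0$, contrary to the definition of $\nu$. So $\nu=2r$. Taking $k=r$ and using (\ref{im}), we get
\[
\sigma_{r,r-1}-\sigma_{r-1,r}=4C\,\Gamma ,
\]
where the local function $C$ is defined by (\ref{iso}). Equations (\ref{js}) and (\ref{ju}), with $\nabla\Gamma=0$, now give
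\[
\nabla_u\Gamma=\nabla(\sigma_{r,r-1}-\sigma_{r-1,r})=-4(DC)\,\Gamma .
\]
Applying $\nabla$ yields $D^2C=0$. By (P1), $C$ is constant, and so $\nabla_u\Gamma=0$. Commutation with $Z$ and with rotations follows from the properties of $e_r$.

Define $\tilde\pd_j$ and $\tilde v$ in the same way from $\tilde y$. Then $[\pd_{r+1},\tilde\pd_{r+1}]=0$ gives $(v\tilde v^*-v^*\tilde v)\sigma_{rr}=0$. So $\bl$ spans the image of $\pd\bS/\pd(D^M\bt)$, and hence rotates with the curve. Finally, applying $\pd_1$ to (\ref{iso}) gives $0=\pd_1\omega=\bmm\cdot\pd_0\bl$. Together with $\bmm\cdot\pd_0\bS=0$, this gives $\pd_0\bmm=0$. $\square$

\medskip
The field $\Gamma$ annihilates $E$ and all $\psi_j$. The functions of the factor that it annihilates therefore form a new factor, with one variable $w$ fewer and with smaller $\nu$. Call this a {\it step}. Starting from $\LL$, finitely many steps (possibly none) lead to a factor with $\nu=-2$. We call it the {\it base}.

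\section{Determination of the base}

\head{Lemma 3.} {\it In an extension with $\nu=-2$ the variables $w$ can be chosen, possibly depending on the phase of $\bN$, so that
\begin{equation}\label{we}
Dw=Y_0+\bS\cdot\bY,\qquad D_uw=Y_1+(\bS\times\bS_s)\cdot\bY+\bS\cdot\bY' .
\end{equation}
Here $Y_0,Y_1$ and the components of $\bY,\bY'$ are vector fields on the space $W$ of the variables $w$. The fields $Y_0,Y_1$ commute with $\bY$, and for constant complex vectors
\begin{equation}\label{serre}
[\ba\cdot\bY,\ba'\cdot\bY]=(\ba\times\ba')\cdot\bY',\qquad
[\ba\cdot\bY,\ba\cdot\bY']=0\quad\hbox{if}\quad\ba\cdot\ba=0 .
\end{equation}}

\head{Proof.} The fields $e_j,e_j^*$ with $j\ge0$ commute, so we may choose $w$ annihilated by them. They also commute with $X=e_{-1}$. Hence $D=X_0+\psi X+\psi^*X^*$ on functions of $(w,E)$, where $X_0$ and $X$ are fields on the $(w,E)$-space. Put $H=[X,X^*]$. The terms of $[D,D_u]=0$ containing derivatives of $\psi$ give
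\[
D_u=i(\psi_1X-\psi_1^*X^*)+i|\psi|^2H+i\psi[X,X_0]-i\psi^*[X^*,X_0]+G
\]
on these functions, with another such field $G$. The coefficients of $\psi^2\psi^*$, $|\psi|^2$, $\psi^2$, $\psi$ and $1$ in the remaining terms give
\begin{equation}\label{rel}
\begin{gathered}
{[X,H]}=\tfrac12X,\qquad [H,X_0]=0,\qquad [X,[X,X_0]]=0,\\
[X,G]=-i[X_0,[X,X_0]],\qquad [X_0,G]=0 .
\end{gathered}
\end{equation}
By (\ref{N}), $X_0$ and $G$ annihilate $E$, while
\[
X\bS=\tfrac12\bN^*,\quad X\bN=-\bS,\quad X\bN^*=0,\quad H\bS=0,\quad H\bN=\tfrac12\bN .
\]
So $X,X^*,H$ span a three-dimensional algebra acting freely on $E$, and we may choose $w$ annihilated by it as well.

The second and third relations in (\ref{rel}) now say that $X_0$ depends on $E$ only through $\bS$, and that its Hessian on the sphere has no trace-free part. Such a function is affine, so $X_0=Y_0+\bS\cdot\bY$.

Define $\bY'$ by the first equation of (\ref{serre}), and put $Y_1=G-\bS\cdot\bY'$ and ${\bf Q}=[Y_0,\bY]$. Letting $X$ and $H$ act on coefficients, the fourth relation becomes $XY_1=-\frac i2\bN^*\cdot{\bf Q}$. It follows that $HY_1=-i\bS\cdot{\bf Q}$ and $[X,H]Y_1=-\frac{3i}4\bN^*\cdot{\bf Q}$. Since $[X,H]=\frac12X$, we must have ${\bf Q}=0$. Hence $Y_1$ is independent of $E$.

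The last relation is
\[
[Y_0,Y_1]+\bS\cdot[\bY,Y_1]+[\bS\cdot\bY,\bS\cdot\bY']=0 .
\]
Its spherical harmonics of degrees one and two give the remaining claims. $\square$

\medskip
The functions on $W$ are exactly those annihilated by $e_j,e_j^*$ for $j\ge-1$. Thus $W$ is canonical. The field $Z$ acts on it, and commutes with $Y_0,Y_1,\bY$. For a base, rotations also act on $W$. They fix $Y_0,Y_1,Z$ and rotate $\bY$ as a vector. If $\dim W=1$, they act trivially, because $so(3)$ has no two-dimensional subalgebra. In that case $\bY=0$.

Call a function {\it slow} if all $\pd_j$ with $j\ge0$ annihilate it. By (\ref{exp}), functions on $W$ are slow. The $s$-derivative of a slow element of $\LL$ is affine in $\eta$, with slow coefficients. An {\it $\eta$-line} is obtained by varying $\eta$ while all other coordinates $y^{(j)},\tilde y^{(j)}$ are held fixed.

\head{Lemma 4.} {\it The base is the extension defined by one of $\F_0,\dots,\F_3$.}

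\head{Proof when $Z=0$ on $W$.} Here $w\in\LL$, so $Dw$ is affine in $\eta$:
\begin{equation}\label{rule}
(\pd_0^2\bS)\cdot\bY=0 .
\end{equation}
Since $\bS\cdot\pd_0^2\bS=-\varrho^2\ne0$, the distribution $\Delta$ spanned by $\bY$ has rank at most two. The functions annihilated by $\bY$ are closed under $D$, because $[Y_0,\bY]=0$. They are constant by (P1). So $\Delta$ and its repeated brackets span the tangent space of $W$. Rank zero gives $\F_0$. Rank one would give $\dim W=1$, hence $\bY=0$, and is impossible.

In rank two, define a unit vector $\bz(w)$ by $\bz\cdot\bY=0$ and $\bz\cdot\bS>0$. It rotates with the curve. Bracketing $\bz\cdot\bY=0$ with $Y_0$ and $Y_1$ gives $Y_0\bz=Y_1\bz=0$. Put $\Lambda\ba=(\ba\cdot\bY)\bz$ and $T=\bz\cdot\bY'$. Bracketing $\bz\cdot\bY=0$ with $\bY$ gives
\begin{equation}\label{Yp}
\ba\cdot\bY'=(\ba\cdot\bz)T-(\Lambda J\ba)\cdot\bY .
\end{equation}
If $T\in\Delta$, then $\dim W=2$ and $\bz$ is a coordinate on $W$. Rotational invariance forces $T=0$ and $\Lambda=\lambda_1\pi+\lambda_2J$ with constant $\lambda\neq0$. Equations (\ref{we}) become (\ref{lax}), and we have $\F_2$.

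Now let $T\notin\Delta$. For a null vector $\ba$, Eqs.~(\ref{serre}) and (\ref{Yp}) give
\begin{equation}\label{T}
(\ba\cdot\bz)[\ba\cdot\bY,T]+\{\ba\cdot\Lambda\ba-J\ba\cdot\Lambda J\ba\}\,T\equiv0\pmod\Delta .
\end{equation}
The null vectors with $\ba\cdot\bz\ne0$ span $\mathbb C^3$. So $\Delta$ and $T$ span an involutive distribution, and $\dim W=3$. At any given point, the null vectors with $\ba\cdot\bz=0$ satisfy $J\ba=\pm i\ba$, and (\ref{T}) gives $\ba\cdot\Lambda\ba=0$ for them. Hence $\Lambda=\lambda_1\pi+\lambda_2J$ again. The braces in (\ref{T}) then vanish for all $\ba$, so $[T,\Delta]\subset\Delta$.

Rotations act transitively on $W$. Otherwise their orbits would be two-dimensional, and there would be a nonconstant invariant $f$. The vector $\bY f$ would be fixed by rotations about $\bz$ and perpendicular to $\bz$. It would vanish, making $f$ constant.

So $W$ is locally the space of orthonormal pairs $(\bz,\tilde\bt)$, and $\lambda$ is constant. Also $\lambda\ne0$, because $\Delta$ has rank two. Invariant fields on $W$ are angular velocities that are constant in the triad of $\bz,\tilde\bt$. The field $T$ projects to an invariant field on the sphere of $\bz$, which must be zero. Thus $T$ is a rotation about $\bz$, and $\bz$ obeys (\ref{lax}). The only plane of angular velocities preserved by $T$ is the one perpendicular to $\bz$. Hence $\tilde\bt$ has no twist along $\Delta$, and its twist along $D$ is the constant $c$ contributed by $Y_0$. By (\ref{twist}) we have $\F_3$.

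\head{Proof when $Z\ne0$ on $W$.} Choose a function $\vartheta$ on $W$ with $Z\vartheta=1$. The vector $\tilde\bt={\rm Re}\,(e^{-i\vartheta}\bN)$ has components in $\LL$. Its twist about $\bS$ is $D\vartheta$ along $D$, and zero along $\pd_j$ for $j\ge0$. If $\dim W=1$, then $\vartheta$ is rotation invariant and $D\vartheta$ is constant. This is $\F_1$.

Otherwise, the functions on $W$ annihilated by $Z$ give a factor of type $\F_2$ or $\F_3$, by the first part. We show that this is impossible. By (\ref{rule}), $\pd_0^2\bS$ is parallel to $\bz$. So $\pi\pd_0\bS$ is slow, and it is nonzero because $\bz\cdot\bS\ne0$. Let $\bff$ be the unit vector along it. Then
\[
\bS=\sin\delta\,(\cos\theta\,\bz+\sin\theta\,\bff)+\cos\delta\;\bz\times\bff ,
\]
where $\delta$ is slow and $\sin\theta$ is a nonconstant affine function of $\eta$.

Let $\boldsymbol\Theta$ be the angular velocity of the triad $(\bz,\bff,\bz\times\bff)$ along $D$. The twist of $-\sin\theta\,\bz+\cos\theta\,\bff$ about $\bS$ is $\cos\delta\,\pd_j\theta$ along $\pd_j$ ($j\ge0$), and $\cos\delta\,D\theta+\bS\cdot\boldsymbol\Theta$ along $D$. The angle from this vector to $\tilde\bt$ is therefore $\gamma-\theta\cos\delta$ with $\gamma$ slow, and
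\[
Y_0\vartheta+\bS\cdot\bY\vartheta=D\gamma-\theta\,D\cos\delta+\bS\cdot\boldsymbol\Theta .
\]
On an $\eta$-line, $D\gamma$, $D\cos\delta$ and $\boldsymbol\Theta$ are affine in $\sin\theta$. The functions $1,\theta,\cos\theta$ are linearly independent over polynomials in $\sin\theta$. Hence $\delta$ is constant and $\bz\cdot\boldsymbol\Theta=\bz\cdot\bY\vartheta$.

The last quantity is the ratio of the parallel invariant fields $\bz\cdot\bY$ and $Z$. It is an invariant function on the homogeneous space $W/Z$, and so is constant. The other two components of $\boldsymbol\Theta$ in the triad are given by $\bz_s=\Lambda\bS$, and depend on $\theta$ alone. This contradicts (P2), with $f=\theta$ and $x$ the triad. $\square$

\section{Exclusion of further formulations}

Suppose that at least one step was taken in Sec.~4. Let $r$ and $C$ belong to the last step, and put $\mu=r+\frac12$. We shall derive a contradiction.

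By Lemma 2, $\bmm$ is slow. So $\bmm_s$ is affine in $\eta$, and we can choose a slow unit vector $\bff\perp\bmm$ such that $\pd_0\bmm_s$ is a multiple of $\bff$. Write $\bS=\cos\theta\,\bff+\sin\theta\,\bmm\times\bff$. The angle $\theta$ is a coordinate on each $\eta$-line, and a dot will denote $d/d\theta=\varrho^{-1}\pd_0$. The two components of $-\bmm_s$ are
\begin{equation}\label{line}
\alpha=q\sin\theta+\omega\cos\theta,\qquad x=q\cos\theta-\omega\sin\theta ,
\end{equation}
where $\alpha$ is slow and $x$ is affine in $\eta$. The functions $q,\omega$ are annihilated by $\pd_j$ for $j\ge1$, whereas $\pd_1p=\varrho$. From $q=\bmm\cdot\bS_s$ and (\ref{iso}),
\begin{equation}\label{qdot}
\dot q=\beta+\omega=C-\mu\omega .
\end{equation}
Eliminating $\omega$, we obtain
\begin{equation}\label{ode}
\frac{d}{d\theta}\big(|\cos\theta|^\mu q\big)=|\cos\theta|^\mu\Big(C-\frac{\mu\alpha}{\cos\theta}\Big).
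\end{equation}

\head{Lemma 5.} {\it It is impossible that, on all $\eta$-lines in an open set, $q$ extends to a meromorphic function of $\theta$ along the whole real axis.}

\head{Proof.} By (\ref{ode}), a pole could lie only at a zero of $\cos\theta$. Its order would be $\mu$, which is not an integer. So $q$ has no real poles. Integrate (\ref{ode}) over $(-\frac\pi2,\frac\pi2)$ and over $(\frac\pi2,\frac{3\pi}2)$. The left side gives zero both times, while only the $\alpha$-term on the right changes sign. Hence $C=\alpha=0$, and then $q=\omega=0$. By (\ref{frame}), this contradicts (P2) with $f=p$. $\square$

\medskip
In particular, neither $q$ nor $x$ is constant on a generic $\eta$-line. So a function affine in $\eta$ is affine in $x$. Three cases are now immediate.

\head{Two or more steps:} Equation (\ref{iso}) holds for two different values of $r$. So $\omega$ is constant and $q$ is affine in $\theta$, contrary to Lemma 5.

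\head{Base $\F_2$ or $\F_3$:} By (\ref{rule}), the slow vector $\bz$ is parallel to $\pd_0^2\bS$. It is therefore perpendicular to $\bmm$, and lies at some slow angle $\theta_0$ from $\bff$. The component $\sin(\theta-\theta_0)$ of $\bS$ perpendicular to $\bz$ is affine in $\eta$. By (\ref{line}), $q$ is a trigonometric polynomial, contrary to Lemma 5.

\head{Base $\F_1$:} Neither $\tilde\bt$ nor $\bl$ twists about $\bS$ along $\pd_j$ for $j\ge0$. The angle between them is slow, so its derivative $\omega-c$ is affine in $\eta$. Thus $\omega=c_1+c_2x$ on each $\eta$-line. With (\ref{line}), this is a linear system for $q,\omega$ with determinant $\sin\theta+c_2$. Again $q$ is meromorphic.

\head{One step above $\F_0$:} This is the only case left. Now $\LL$ has one variable $w$, which we choose so that $\Gamma=\pd/\pd w$. Then $\rho=Dw$ is a conserved density of the LL equation. We first determine its form.

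Give $\psi_j$ and $\psi_j^*$ weight $j+1$. For each $k\ge2$, the NLS has a real, phase-invariant, polynomial conserved density $\rho_k$ of weight $k$ \cite{ft}. Its quadratic part is $|\psi_j|^2$ if $k=2j+2$, and ${\rm Im}\,(\psi_j^*\psi_{j+1})$ if $k=2j+3$. By the symmetry $\psi\to\psi^*$, $u\to-u$, we may take $\rho_k$ to be odd under $\psi\leftrightarrow\psi^*$ when $k$ is odd.

In the extension $Dw=\rho_k$, a bracket of degree $l$ applied to $w$ is a polynomial of weight $k-3-l$. For $l=k-3$, the quadratic part makes $\sigma w$ a nonzero constant. So this extension has $\nu=k-3$. For an arbitrary conserved density with $\nu\ge-1$, Lemma 1 shows that the highest brackets are fixed by one constant, which is real for odd $\nu$ and imaginary for even $\nu$. The brackets applied to $w$ depend linearly on the density. We can therefore subtract real multiples of the $\rho_k$ until $\nu=-2$.

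Apply Lemma 3 to the remainder, keeping $\pd/\pd w$ as the coordinate field on $W$. Then $Y_0$, $\bY$ and $Z$ have constant coefficients. Subtracting a multiple of $\arg\psi$ removes the dependence on the phase. Altogether, after rescaling $w$ and adding to it a function of $\bS$ and its derivatives,
\begin{equation}\label{rho}
Dw=\rho_{2r+3}+\sum_{k=2}^{2r+2}a_k\rho_k+a_1D\arg\psi+a_0+\ba\cdot\bS
\end{equation}
with constant coefficients.

An infinitesimal rotation $R$ commutes with $\Gamma$. So $Rw$ depends only on $\bS$ and its derivatives, and $D(Rw)=\ba\cdot R\bS$. This forces $\ba=0$ and $Rw={\rm const}$. Since $R$ is a commutator of rotations, $Rw=0$. Finally, by (\ref{frame}),
\begin{equation}\label{psij}
\psi_j=e^{i\phi}(D+i\omega)^j(p+iq),\qquad D\arg\psi=\omega+D\arg(p+iq).
\end{equation}

\head{The case $r\ge1$:} Give $y^{(M+j)}$ grade $j$ for $j\ge1$, and give all other coordinates grade zero. The highest part of $D$ is $D_1=\sum_{j\ge0}y^{(M+j+1)}\pd_j$. The highest part of $p$ is $D_1\theta$, and $q,\omega$ have grade zero.

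Drop the total derivative $a_1D\arg(p+iq)$ from (\ref{rho}). Since $\rho_{2r+3}$ is odd in $(q,\omega)$, the rest has grade at most $2r+2$. Its part $L$ of this grade consists of the terms of $\rho_{2r+3}$ linear in $(q,\omega)$, together with $a_{2r+2}\rho_{2r+2}$ at $q=\omega=0$. In $L$, we replace $D$ by $D_1$ and $p$ by $D_1\theta$.

The variational derivative of a total derivative with respect to $y$ vanishes. Its highest part here is $(-D_1)^M\sum_{j\ge0}(-D_1)^j\pd_jL$, and $D_1$ is injective in positive grade. So on each $\eta$-line, $L$ is a Lagrangian for one function $\theta(s)$, with coefficients $q(\theta),\omega(\theta)$, whose Euler--Lagrange expression vanishes identically.

Evaluate this expression on $\theta=s$. The contribution of $\rho_{2r+2}$ is zero. We get a linear relation with constant coefficients among the $\theta$-derivatives of $q$ and $\omega$, and we must check that it is not empty.

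To first order in $q$ and $\phi$ we have $\psi=p+i(q+p\phi)$. Integrating by parts, the term ${\rm Im}\,(\psi_r^*\psi_{r+1})$ contributes to $L$
\[
2(-1)^{r+1}\big(q\,D_1^{2r+1}p-\omega\,\Pi\big),
\]
where $\Pi$ is the quadratic polynomial with $D_1\Pi=p\,D_1^{2r+1}p$. Put $\theta=s+\epsilon(s)$. Since $r\ge1$, the expression in parentheses is $\epsilon^{(2r+2)}q-\epsilon^{(2r+1)}\omega$ to first order. By (\ref{qdot}), its Euler--Lagrange expression is
\[
\frac{d^{2r+2}q}{d\theta^{2r+2}}+\frac{d^{2r+1}\omega}{d\theta^{2r+1}}
=\Big(1-\frac1\mu\Big)\frac{d^{2r+2}q}{d\theta^{2r+2}},\qquad \mu\ne1 .
\]
The other terms of $\rho_{2r+3}$ have at least four factors, and hence at most $2r-1$ derivatives. They contribute at most $2r$ derivatives of $q$ and $2r-1$ derivatives of $\omega$. Therefore $q(\theta)$ solves a linear differential equation of order $2r+2$ with constant coefficients. It is entire, contrary to Lemma 5.

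\head{The case $r=0$:} Here (\ref{rho}) reads
\[
Dw=(|\psi|^2+B)(D\arg\psi+A)+B'
\]
with constants $A,B,B'$. Thus $e_j=\pd/\pd\psi_j$ for $j\ge1$, and the coefficients of $e_0$ contain no derivatives of $\psi$.

We claim that $\phi$ contains no derivatives of $\psi$ either. Suppose its order in $\psi$ is $j\ge1$. Since $\pd_0\bmm=0$, the function $\phi$ is slow. By (\ref{exp}), $\pd_{j+1}\phi=0$ says that $e^{i\phi}e_j\phi$ is imaginary. Then $\pd_j\phi=0$, with (\ref{im}) and (\ref{iso}), gives
\[
C+(j-\tfrac12)\,\omega=\frac{{\rm Re}\,(e^{i\phi}e_{j-1}\phi)}{{\rm Im}\,(e^{i\phi}e_j\phi)} .
\]
The right side has order at most $j$, but $\omega=D\phi$ has order $j+1$. This proves the claim.

It follows that the rotation invariants $p$, $q$ and $\hat w=w+pq-B\arg(p+iq)$ are functions of the two variables $w$ and $|\psi|$. By (\ref{psij}),
\[
D\hat w=2p\,q_s+(p^2+q^2+B)(\omega+A)+B' .
\]
The right side is annihilated by $\pd_j$ for $j\ge2$, so $\pd_1\hat w=0$. Also $\pd_1q=0$ and $\pd_1p\ne0$. Hence $\hat w$ is a function of the nonconstant quantity $q$. Writing $d\hat w/dq=2p_0(q)$, we have
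\[
2(p_0-p)\,q_s=(p^2+q^2+B)(\omega+A)+B' .
\]
As $y^{(M+1)}$ varies, $q$ and $\omega$ stay fixed and $q_s$ is affine in $p$ with slope $\dot q$. So this is a polynomial identity in $p$. Setting $p=p_0$, and then dividing the difference by $p-p_0$, gives
\begin{equation}\label{branch}
(p_0^2+q^2+B)(\omega+A)+B'=0,\qquad q_s=\dot q\,(p+p_0),
\end{equation}
with $\dot q=-\frac12(\omega+A)$. If $p_0^2+q^2+B\not\equiv0$, then $\omega$ is a function of $q$, which contradicts (P2) with $f=p$. Hence
\begin{equation}\label{circ}
p_0^2+q^2=-B .
\end{equation}

Choose the sign of $\bff$ so that $|\theta|<\frac\pi2$, and put $G_\pm(\theta)=\int_0^\theta(\cos\theta')^{\pm1/2}d\theta'$. By (\ref{ode}), the function
\begin{equation}\label{I}
I=q\sqrt{\cos\theta}-CG_++\tfrac12\alpha G_-
\end{equation}
is slow. We have $p=\theta_s+\tilde\omega$, where $\tilde\omega=(\bmm\times\bff)\cdot\bff_s$. So (\ref{branch}) gives
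\begin{equation}\label{DI}
DI-\tfrac12G_-D\alpha=\sqrt{\cos\theta}\,(q_s-\dot q\,\theta_s)=\sqrt{\cos\theta}\;\dot q\,(\tilde\omega+p_0).
\end{equation}
Fix a generic $\eta$-line. By (\ref{I}) and (\ref{line}), $q$, $\omega$ and $x$ extend analytically to the whole interval $|\theta|<\frac\pi2$. So do $DI$, $D\alpha$ and $\tilde\omega$, which are affine in $x$. Since $\dot q\not\equiv0$, Eq.~(\ref{DI}) extends $p_0$ to a real meromorphic function on this interval. Equation (\ref{circ}) continues to hold, so $q$ is bounded there.

Letting $\theta\to\pm\frac\pi2$ in (\ref{I}), we obtain $I=0$ and $\alpha=2CG_+(\frac\pi2)/G_-(\frac\pi2)$. These values are the same on every generic line. Hence $q,\omega,p_0$ are fixed functions of $\theta$, and (\ref{DI}) gives $p=\theta_s-p_0$. This contradicts (P2) with $f=\theta$.

\head{End of the proof of the Theorem.} No step is possible, so $\LL$ is its own base. By Lemma 4 it is one of the four extensions of Sec.~3. The tangent of that model is a local function of $\bt$ and rotates with the curve. By Sec.~3, it and its derivatives are coordinates for $\LL$, so the change of tangent has a local inverse. This is the required equivalence.

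The number $d$ distinguishes the four families. An equivalence preserves the fields $e_j$, and therefore $W$ and its structure. In $\F_2$ and $\F_3$, the functions on $W$ are the functions of $\bz$ and of $(\bz,\bt)$ respectively. So $\bz$, normalized by $\bz\cdot\bS>0$, is canonical, and it determines $\lambda$. In $\F_1$ and $\F_3$, Lemma 4 recovers the tangent up to a constant rotation about $\bz$. Its two twists then determine $c$ and $\Omega$. $\square$

\section{An illustrative example: curves over the zero solution}

\head{Family $\F_2$:} Put $K=|\lambda|\sin\delta$, so that $\kappa=\cos\delta$. Equation (\ref{zu}) gives
\begin{equation}
g=-\kappa K\tau+\lambda_2K^3/|\lambda|^2,\qquad h=K_s/\kappa .
\end{equation}
By (\ref{N}) and (\ref{Sz}), the counterpart of Hasimoto's function is
\begin{equation}
\psi=\big[(\tau+\lambda_2\cos\delta-i\lambda_1)\sin\delta-i\delta_s\big]
\exp\Big[i\int(\tau\cos\delta-\lambda_2\sin^2\delta)\,ds\Big].
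\end{equation}

\head{Family $\F_3$ with $c=0$:} Here $\bz=\bn$. With $\chi=K+i\tau$ and $\kappa^2=1-|\chi|^2/|\lambda|^2$, we get
\begin{equation}
g+i\tau_0=i(\kappa\chi_s-\kappa_s\chi)+\lambda_2(1-\kappa^2)\chi,\qquad h=-\Omega-|\lambda|^2\kappa .
\end{equation}

Now take $\psi=0$, so that $\bS$ is constant. Lamb's formulation gives only a straight line. For $\lambda_1\neq0$, however, Eqs.~(\ref{lax}) give $\kappa_s=\lambda_1(1-\kappa^2)$ and $\kappa_u=2\lambda_2\kappa_s$. Hence $\kappa=\tanh\xi$ with $\xi=\lambda_1(s+2\lambda_2u)$, and the two families yield
\begin{align}
\F_2:&\quad K=|\lambda|\,{\rm sech}\,\xi,\qquad \tau=-\lambda_2\tanh\xi ,\\
\F_3:&\quad K+i\tau=|\lambda|\,({\rm sech}\,\xi)^{\lambda/\lambda_1}\,e^{-i\Omega u}.
\end{align}
These expressions continue through $\xi=0$, where $\kappa$ changes sign. In both families the curve can thus carry a localized travelling pulse while the associated NLS field vanishes.

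\section{Conclusions}

We have classified the local motions of a Frenet triad that are linked to the NLS through a vector obeying the LL equation. There is a continuum of inequivalent formulations, arranged in four families. However many derivatives are allowed, a formulation contains at most one spectral parameter, and its tangent is recovered from the spin vector with at most three constants of integration.

The classification is local and holds at generic points. It concerns the focusing NLS, and formulations with no explicit dependence on $s$ or $u$. Any version of Lamb's scheme that applies to a class of soliton equations containing the NLS must specialize, for the NLS, to a member of our list up to equivalence. Formulations special to another equation, such as the sine-Gordon equation, are not covered.

\begin{thebibliography}{99}
\bibitem{hasi} H. Hasimoto, J. Fluid Mech. 51 (1972) 477.
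\bibitem{lamb} G.L. Lamb, J. Math. Phys. 18 (1977) 1654.
\bibitem{mb} S. Murugesh, R. Balakrishnan, Phys. Lett. A 290 (2001) 81; arXiv:nlin/0104066.
\bibitem{mb2} S. Murugesh, R. Balakrishnan, arXiv:nlin/0111052; R. Balakrishnan, S. Murugesh, arXiv:nlin/0111048.
\bibitem{laks} M. Lakshmanan, Phys. Lett. A 61 (1977) 53.
\bibitem{ds} V.G. Drinfeld, V.V. Sokolov, Soviet Math. Dokl. 32 (1985) 361.
\bibitem{igo1} S. Igonin, Miura type transformations and homogeneous spaces, arXiv:nlin/0412036.
\bibitem{msy} A.V. Mikhailov, A.B. Shabat, Phys. Lett. A 116 (1986) 191; A.V. Mikhailov, A.B. Shabat, R.I. Yamilov, Commun. Math. Phys. 115 (1988) 1.
\bibitem{tsu} T. Tsuchida, Systematic method of generating new integrable systems via inverse Miura maps, arXiv:1012.2458.
\bibitem{hil} D. Hilbert, Math. Ann. 73 (1912) 95. For its use in control theory, see P. Rouchon, J. Math. Systems Estim. Control 5 (1995) 345.
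\bibitem{igo2} S. Igonin, Coverings and fundamental algebras for partial differential equations, arXiv:nlin/0301042.
\bibitem{ew} F.B. Estabrook, H.D. Wahlquist, J. Math. Phys. 17 (1976) 1293.
\bibitem{takh} L.A. Takhtajan, Phys. Lett. A 64 (1977) 235.
\bibitem{ft} L.D. Faddeev, L.A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, Berlin, 1987, Part I, Ch. I.
\end{thebibliography}
\end{document}
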